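\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Sh}{\widehat{\mathsf{S}^1}}
\newcommand{\Rev}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Symmetry groups of $n$-body choreographies:\\ classification in every dimension\\ and Newtonian realization in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Montaldi and Steckles listed the possible symmetry groups of planar collision-free choreographies. We extend their theorem in two ways. First we give a necessary and sufficient condition for a group to be the symmetry group of a choreography in $\RR^d$, for every $d$. In three dimensions, the curves that span the space give five infinite families of groups if $n$ is even, and seven families and three exceptional groups if $n$ is odd. Then we ask which planar groups belong to solutions of Newton's equations. For all sufficiently large $n$, we prove that the dihedral type $D(n,k/\ell)$ is the exact symmetry group of a Newtonian choreography if and only if $n$ does not divide $k$.
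\end{abstract}

\section{Introduction}

In a choreography, $n$ equal masses travel around one closed curve, equally spaced in time. Apart from the rotating regular polygon, the first example was the figure eight, computed by Moore \cite{Moore} and proved to exist by Chenciner and Montgomery \cite{CM}. Many others followed \cite{CGMS,FT,Yu}, and symmetry plays a part in most existence proofs.

Montaldi and Steckles \cite{MS} showed that the symmetry group of a non-circular planar choreography belongs to one of two families, $C(n,k/\ell)$ and $D(n,k/\ell)$, or is one of three exceptional groups that require $n$ to be odd. Their theorem is confined to the plane. It also concerns arbitrary collision-free motions, so it does not say which groups occur for gravitating bodies. We remove the first restriction, and we answer the second question for the family $D(n,k/\ell)$ when $n$ is large.

\subsection{Configurations and symmetries}

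Let $n\ge3$ and $d\ge2$. Put $\TT=\RR/\ZZ$, and let $\Sh$ be the group of maps $t\mapsto\theta\pm t$ of $\TT$. Those with the minus sign are \emph{reversing}. A \emph{choreography} in $\RR^d$ is a motion
\[
z_r(t)=z(t+r/n),\qquad r\in\ZZ/n,
\]
where $z:\TT\to\RR^d$ is continuous with minimal period $1$, $\sum_r z_r=0$, and $z_r(t)\ne z_s(t)$ for $r\ne s$. It is \emph{full} if $z(\TT)$ spans $\RR^d$. Its \emph{symmetry group} is
\[
G=\{(A,\sigma,\tau)\in\OO(d)\times S_n\times\Sh \mid z_{\sigma(r)}(\tau t)=Az_r(t)\ \text{for all } r,t\}.
\]
Thus $G$ always means the whole isotropy group. In the plane $\CC$, with $(k,\ell)=1$, the group $C(n,k/\ell)$ expresses the relation $z(t+1/k)=\ee^{2\pi\ii\ell/k}z(t)$. The group $D(n,k/\ell)$ adds the relation $z(-t)=\overline{z(t)}$.

\paragraph{Classification.}
Theorem~\ref{thm:class} determines the symmetry groups for all $n$ and $d$. In the full case, the finite ones correspond to faithful representations of cyclic and dihedral groups, subject to two conditions. One comes from the centre of mass, and the other from collisions of bodies half a period apart. Corollary~\ref{cor:space} gives the list for $d=3$.

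\subsection{The Newtonian problem}

A planar choreography is \emph{Newtonian} if it satisfies
\begin{equation}\label{eq:newton}
\ddot z_r=\sum_{s\ne r}\frac{z_s-z_r}{|z_s-z_r|^3}.
\end{equation}
Minimizing the action does not by itself produce solutions with group exactly $D(n,k/\ell)$. The minimizer may be circular, or have some other larger group. Moreover, these groups fail the rotating circle condition of \cite{FT}, as observed in \cite{MS}. We use perturbation theory instead.

\begin{theorem}\label{thm:newton}
There is an $n_0$ with the following property. Let $n\ge n_0$, $k\ge1$ and $(k,\ell)=1$. Then $D(n,k/\ell)$ is the symmetry group of a Newtonian choreography if and only if $n\nmid k$. When $n\nmid k$, there are infinitely many such choreographies, no two of them similar.
\end{theorem}

The number $n_0$ does not depend on $k$ or $\ell$. For even $n\ge n_0$, the theorem and the circular solution give all symmetry groups of planar Newtonian choreographies that have a reversing symmetry.

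The solutions stay near a regular polygon whose vertices move on Kepler ellipses. A small wave running around the polygon makes the ellipses precess. If its amplitude is of order $N^{-1/2}$, the precession over $N$ revolutions can be given any value modulo $2\pi$. The main difficulty is to rule out resonances with the other normal modes that hold for every eccentricity. We do this by comparing the Floquet exponents at eccentricity $0$ with their analytic continuation to eccentricity $\ii\infty$.

Theorem~\ref{thm:newton} falls short of a complete Newtonian classification. We do not compute $n_0$. Nor do we decide the Newtonian question for small $n$, for $C(n,k/\ell)$, for the exceptional groups, or for $d\ge3$.

\paragraph{Comparison with the literature.}
Ferrario classified symmetry groups for the spatial three-body problem \cite{F1}, and gave a decomposition theory for groups suited to minimization \cite{F2}. Yu \cite{Yu} constructed Newtonian linear chains for every $n$. Apart from the circle, these have rotational symmetry of order at most $2$.

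The work closest to Theorem~\ref{thm:newton} concerns Lyapunov families of the circular polygon \cite{CF,GI,CDG}. Calleja, Doedel and Garc\'ia-Azpeitia \cite{CDG} show that suitable resonant members of these families are choreographies with dihedral symmetry. Which groups are reached depends on the range of frequencies along a family, and they find this range numerically.

The Fourier decomposition in Section~\ref{sec:return} is known \cite{Mo,GI,HLO}, and recent work on the resulting multipliers includes \cite{OW,HW}. The use of long periodic orbits of small amplitude goes back to Birkhoff and Lewis \cite{BL}. Here the degeneracy of the Kepler problem takes the place of their twist condition.

\paragraph{Organization.}
Section~\ref{sec:class} states the classification and Section~\ref{sec:proof} proves it. Section~\ref{sec:linear} establishes the non-resonance properties of the polygon. Section~\ref{sec:real} uses them to prove Theorem~\ref{thm:newton}.

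\section{Classification of symmetry types}\label{sec:class}

\subsection{Notation}

We write $\theta$ for $t\mapsto t+\theta$, and $\bar0$ for $t\mapsto-t$. Every finite subgroup of $\Sh$ is conjugate to $\ZZ_k=\langle1/k\rangle$ or $\DD_k=\langle1/k,\bar0\rangle$, with $k\ge1$. Rotation of $\CC$ through $\theta$ is $R_\theta$, and complex conjugation is $\kappa$. Every symmetry group contains $\mathfrak c=(I,\,r\mapsto r+1,\,-1/n)$.

\subsection{Basic properties}

The symmetry group of the parametrized curve is
\[
H=\{(A,\tau)\in\OO(d)\times\Sh\mid z\circ\tau=Az\}.
\]
The following takes the place of \cite[Proposition 2.1]{MS}.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $G$ is generated by $\mathfrak c$ and the elements $(A,\,r\mapsto\pm r,\,\tau)$ with $(A,\tau)\in H$, where the sign is that of $\tau$. Two choreographies have conjugate groups $G$ if and only if they have conjugate groups $H$.
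\item If $z$ spans $V\subset\RR^d$, then $\dim V\ge2$, and $H$ is the product of $\OO(V^\perp)$ with the group of $z$ as a curve in $V$.
\item If $z$ is full, then $H$ is the graph of a faithful representation $\rho:S\to\OO(d)$ of a closed subgroup $S<\Sh$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $(A,\tau)\in H$ we have $z_{\pm r}(\tau t)=z(\tau(t+r/n))=Az_r(t)$. Any element of $G$ fixes the label $0$ after multiplication by a power of $\mathfrak c$. Its pair $(A,\tau)$ then lies in $H$, and this pair determines $\sigma$ because there are no collisions. So $H$ is identified with the stabilizer of a label.

Since $G$ is transitive on labels, conjugate groups $G$ have conjugate stabilizers. Conversely, a conjugation by $(B,\tau)$ lifts to one by $(B,\,r\mapsto\pm r,\,\tau)$, which normalizes $\langle\mathfrak c\rangle$.

(2) Bodies on a line cannot change their order without colliding. The second assertion is immediate.

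(3) Fullness implies that $\tau$ determines $A$. Suppose $(I,\tau)\in H$. If $\tau$ is a translation, it is trivial by minimality of the period. If $\tau$ is reversing and fixes $p$, then $z(p+\frac1{2n})=z(p-\frac1{2n})$, which is a collision.
\end{proof}

\subsection{Symmetry types}

It remains to decide which pairs $(S,\rho)$ belong to full choreographies. Write $V=\RR^d$. For $S=\ZZ_k$ or $\DD_k$, put
\[
V_-=V\quad\text{if $k$ is odd},\qquad V_-=\ker\bigl(\rho(1/2)+I\bigr)\quad\text{if $k$ is even}.
\]

\begin{theorem}\label{thm:class}
Let $n\ge3$ and $d\ge2$.

\textup{(A)} Let $S=\ZZ_k$ or $\DD_k$. A representation $\rho:S\to\OO(d)$ gives the symmetry group of some full choreography if and only if
\begin{enumerate}
\item[(i)] $\rho$ is faithful;
\item[(ii)] if $n\mid k$, then $\rho(1/n)$ fixes no non-zero vector;
\item[(iii)] if $n$ is even, then $\dim V_-\ge2$ and no reversing element of $S$ acts on $V_-$ as $-I$.
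\end{enumerate}
Two such groups are conjugate exactly when $S$ is the same and the representations are equivalent, possibly after the automorphism of $\DD_k$ given by conjugation with $1/2k$.

\textup{(B)} The full choreographies with infinite symmetry group are, up to isometry, the curves
\[
z(t)=(a_1\ee^{2\pi\ii r_1t},\dots,a_p\ee^{2\pi\ii r_pt}),\qquad d=2p,\quad a_i>0,
\]
where $0<r_1<\dots<r_p$ are integers with greatest common divisor $1$, none divisible by $n$. Here $S=\Sh$, and the $r_i$ are a complete invariant of the conjugacy class.
\end{theorem}

For $d=2$, condition (ii) follows from (i). The faithful representations give the list of \cite{MS}, and (iii) removes precisely the three exceptional groups when $n$ is even.

For $d=3$, write $\RR^3=\CC\oplus\RR$, and let $(A,\pm)$ act by $A$ on $\CC$ and by $\pm1$ on $\RR$.

\begin{corollary}\label{cor:space}
The symmetry types of full choreographies in $\RR^3$ are exactly the following, with $0\le\ell\le k/2$. The first column is the Schoenflies symbol of $\rho(S)$, and ``none'' means that $S=\ZZ_k$.
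\begin{center}\upshape
\begin{tabular}{lllll}
\toprule
$\rho(S)$ & $\rho(1/k)$ & $\rho(\bar0)$ & parameters & condition on $n$\\
\midrule
$C_k$ & $(R_{2\pi\ell/k},+)$ & none & $(k,\ell)=1$ & $n\nmid k$\\
$C_{kv}$ & $(R_{2\pi\ell/k},+)$ & $(\kappa,+)$ & $(k,\ell)=1$ & $n\nmid k$\\
$D_k$ & $(R_{2\pi\ell/k},+)$ & $(\kappa,-)$ & $(k,\ell)=1$ & $n\nmid k$\\
$S_k$ & $(R_{2\pi\ell/k},-)$ & none & $k$ even, $(k,\ell)=1$ & $2n\nmid k$\\
$D_{(k/2)d}$ & $(R_{2\pi\ell/k},-)$ & $(\kappa,+)$ & $k$ even, $(k,\ell)=1$ & $2n\nmid k$\\
$C_{(k/2)h}$ & $(R_{2\pi\ell/k},-)$ & none & $k\equiv2\bmod4$, $(k,\ell)=2$ & $n$ odd, $n\nmid k$\\
$D_{(k/2)h}$ & $(R_{2\pi\ell/k},-)$ & $(\kappa,+)$ & $k\equiv2\bmod4$, $(k,\ell)=2$ & $n$ odd, $n\nmid k$\\
\midrule
$C_i$ & $I$ & $-I$ & $k=1$ & $n$ odd\\
$C_{2h}$ & $(R_\pi,+)$ & $-I$ & $k=2$ & $n$ odd\\
$C_{2h}$ & $(I,-)$ & $-I$ & $k=2$ & $n$ odd\\
\bottomrule
\end{tabular}
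\end{center}
\end{corollary}

\begin{proof}
By (B) the group is finite. The matrix $A=\rho(1/k)$ is conjugate to $(R_{2\pi\ell/k},\pm)$, and it has order $k$ exactly for the listed parameters.

In the dihedral case let $B=\rho(\bar0)$. If $k\ge3$, then $B$ acts on $\CC$ as a reflection. If $k\le2$, diagonalize $A$ and $B$ together. Either the splitting can be chosen so that $B$ again acts on $\CC$ as a reflection, or $B\in\{\pm I,\pm A\}$. In the latter case faithfulness leaves the last three rows, up to exchanging $B$ and $AB$. When $A$ has sign $-$, this exchange also identifies the cases $(\kappa,+)$ and $(\kappa,-)$.

The last column records (ii) and (iii).
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{Necessity and infinite groups}

Condition (i) is Proposition~\ref{prop:basic}(3). If $n\mid k$, then $\sum_r\rho(r/n)z(t)=0$. So $z(t)$ is orthogonal to the fixed space of $\rho(1/n)$, and fullness gives (ii).

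If $n$ is even, the curve $w(t)=z(t+\frac12)-z(t)$ lies in $V_-\setminus\{0\}$ and satisfies $w(t+\frac12)=-w(t)$. Hence $\dim V_-\ge2$. A reversing element fixes two times $p$ and $p+\frac12$, so it fixes $w(p)\ne0$. This proves (iii).

The conjugacy statement follows from Proposition~\ref{prop:basic}(1). Indeed, the normalizer of $\DD_k$ is $\DD_{2k}$, and inversion on $\ZZ_k$ preserves the class of every real representation.

If $S$ is infinite, it contains all translations, so $z(t)=\rho(t)z(0)$. The centre of mass condition excludes weights divisible by $n$, including $0$. Fullness forces the weights to be distinct and the $a_i$ to be non-zero. Minimality of the period gives greatest common divisor $1$. Conversely, each curve in (B) is injective, hence collision-free, and complex conjugation reverses it. This proves (B).

\subsection{Avoiding collisions}

Assume (i)--(iii). Let $\mathcal E$ be the space of $S$-equivariant trigonometric polynomials $\TT\to V$ of degree at most $2k$. Two $S$-orbits contain at most $4k$ points. By interpolation and averaging, any equivariant map on their union extends to an element of $\mathcal E$.

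Fix $a\in\frac1n\ZZ/\ZZ$ with $a\ne0$. For $p\in\TT$ put $q=p+a$, and let $V^p$ be the fixed space of the stabilizer of $p$. The image of the linear map $z\mapsto z(q)-z(p)$ on $\mathcal E$ is
\[
I_p=\begin{cases}V^p+V^q&\text{if } q\notin Sp,\\ (\rho(g)-I)V^p&\text{if } q=gp,\ g\in S.\end{cases}
\]

For all but finitely many $p$, this space is $V$ when $a\notin\ZZ_k$, and is the image of $\rho(a)-I$ when $a\in\ZZ_k$. The latter is non-zero by (i). If it were a line, then $\rho(a)$ would be a reflection, so $a=\frac12$ and $\dim V_-=1$, contrary to (iii). Thus $\dim I_p\ge2$ for these $p$.

We claim that $I_p\ne0$ for every $p$. This follows from (i) if $p$ or $q$ has trivial stabilizer. Otherwise let $s,s'$ be the reversing elements fixing $p,q$, and suppose $I_p=0$.
\begin{itemize}
\item If $q\notin Sp$, then $\rho(s)=\rho(s')=-I$. So $s=s'$ and $a=\frac12$, contrary to (iii).
\item If $q\in Sp$, then $a\in\ZZ_k$ and $\rho(a)$ fixes $V^p$ pointwise. On each two-dimensional irreducible summand, $\rho(a)$ is a rotation with a non-zero fixed vector, hence the identity. Therefore $\rho(a)^2=I$ and $a=\frac12$. Now $V^p\cap V_-=0$, so $s$ acts as $-I$ on $V_-$, again contrary to (iii).
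\end{itemize}

The elements of $\mathcal E$ with a collision therefore lie in finitely many proper subspaces and finitely many smooth one-parameter families of subspaces of codimension at least $2$. They form a null set. Choose $z$ outside it, and delete the harmonics whose frequency is divisible by $n$. This preserves equivariance and all the differences $z_r-z_s$, and it puts the centre of mass at $0$.

\subsection{Fullness and exact symmetry}

Split $V$ into irreducible summands $V_i$. Identify each with $\CC$, $\RR$ or $\ii\RR$, so that $1/k$ acts by $\ee^{2\pi\ii\ell_i/k}$ and $\bar0$, if present, by conjugation. Let $\pi_i:\CC\to V_i$ be the orthogonal projection, and put $e_r(t)=\ee^{2\pi\ii rt}$. Then $\pi_ie_r$ is equivariant whenever $r\equiv\ell_i\bmod k$. Call such an $r$ \emph{admissible} if $n\nmid r$.

By (ii), each summand has arbitrarily large admissible frequencies. Add to $z$ a small multiple of one $\pi_ie_r$ for each $i$, using distinct new admissible frequencies. The result, still called $z$, is full and collision-free.

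Some summand has arbitrarily large admissible pairs $r,r+k$. To see this, put $c=(n,k)$. If $c>1$, faithfulness gives an $i$ with $c\nmid\ell_i$, and all its frequencies are admissible. If $c=1$, only one in every $n\ge3$ consecutive terms of the progression is inadmissible.

Choose two such pairs $r<r+k<r'<r'+k$ above the degree of $z$, and set
\[
y=\pi_i(e_r+e_{r+k}+e_{r'}+\lambda e_{r'+k}),
\]
with $\lambda=1$ if $S=\DD_k$, and $\lambda=\ee^{\pi\ii/4}$ if $S=\ZZ_k$. For small $\epsilon>0$, the curve $z+\epsilon y$ is equivariant, full and collision-free.

Any symmetry $(A,\tau)$ of this curve preserves each pair of opposite frequencies, so it is a symmetry of $y$. Write $y=\sum_s a_se_s\,v+\text{c.c.}$, where $s$ runs over the four frequencies and $0\ne v\in V_i\otimes\CC$.
\begin{itemize}
\item If $\tau t=t+\theta$, then $Av=\ee^{2\pi\ii s\theta}v$ for all four $s$. So $k\theta\in\ZZ$.
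\item If $\tau t=\theta-t$, then $Av=a_s^{-2}\ee^{-2\pi\ii s\theta}\bar v$ for all four $s$. So $k\theta\in\ZZ$ and $\lambda^2=1$.
\end{itemize}
In both cases $\tau\in S$, and fullness gives $A=\rho(\tau)$. By (i) the minimal period is $1$. This proves Theorem~\ref{thm:class}. \qed

\section{Oscillations of the regular polygon}\label{sec:linear}

From now on $d=2$ and the motion satisfies \eqref{eq:newton}.

\subsection{The return map}\label{sec:return}

Write $n=cm$ with $m\ge2$, and put $\omega=\ee^{2\pi\ii/n}$. The configurations with $z_{r+m}=\omega^mz_r$ form an invariant subsystem. We use the coordinates
\[
z_r=\omega^r\sum_a\zeta_a\omega^{ar},\qquad \zeta=\zeta_0,
\]
where $a$ runs over the multiples of $c$ in $\ZZ/n$. When $c=1$, the centre of mass condition is $\zeta_{-1}=0$.

The symmetry $\gamma:z_r\mapsto\omega^{-1}z_{r+1}$ multiplies $\zeta_a$ by $\omega^a$. The reversing symmetry $\Rev$ is $z_r\mapsto\bar z_{-r}$ combined with reversal of velocities. It conjugates each $\zeta_a$. Put
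\[
s_a=\frac14\sum_{r=1}^{n-1}\frac{\sin^2(\pi ar/n)}{\sin^3(\pi r/n)},\qquad \mu_a=\frac{s_a}{s_1}.
\]
The solutions fixed by $\gamma$ are regular polygons, with $\ddot\zeta=-s_1\zeta/|\zeta|^3$. Fix a negative energy. The eccentricity $e\in(0,1)$ and the angular momentum $J>0$ are then equivalent analytic parameters for these solutions.

Near pericentre take the section $\frac{d}{dt}|\zeta|=0$ in the energy level. It has coordinates $\vartheta=\arg\zeta$, $J$ and $Z=\ee^{-\ii\vartheta}(\zeta_a,\dot\zeta_a)_{a\ne0}$. Its symplectic form is $dJ\wedge d\vartheta+\Omega$, where $\Omega$ is a constant form in $Z$. The return map is
\begin{equation}\label{eq:return}
(\vartheta,J,Z)\longmapsto(\vartheta+\Theta_J(Z),\,J,\,F_J(Z)),\qquad F_J(0)=0,\quad\Theta_J(0)=0.
\end{equation}
The last equality holds because Kepler ellipses close. The map commutes with $\gamma$ and is reversed by $\Rev$.

To find $\Lambda_J=DF_J(0)$, note that the variation of $\Delta/|\Delta|^3$ in the direction $\delta$ is $-\frac12\delta/|\Delta|^3-\frac32\Delta^2\bar\delta/|\Delta|^5$. Summing over the polygon gives the linearized equations
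\[
|\zeta|^3\ddot\zeta_a=\tfrac12s_{a+1}\zeta_a-\tfrac32(s_a-s_1)(\zeta/\bar\zeta)\,\bar\zeta_{-a}.
\]
Use the true anomaly $f$ as time, and put $\xi=(\zeta_a/\zeta,\ \bar\zeta_{-a}/\bar\zeta)$ and $h=1+e\cos f$. The equations become
\begin{equation}\label{eq:block}
L(-\ii\partial_f)\xi+h^{-1}K\xi=0,\qquad
L(\nu)=\begin{pmatrix}\nu(\nu+2)&0\\0&\nu(\nu-2)\end{pmatrix},\quad
K=\begin{pmatrix}\alpha&-b\\-b&\alpha'\end{pmatrix},
\end{equation}
where $\alpha=1+\frac12\mu_{a+1}$, $\alpha'=1+\frac12\mu_{a-1}$ and $b=\frac32(\mu_a-1)$.

Thus $\Lambda_J$ splits into the monodromies of these blocks, for $1\le a\le n/2$ with $c\mid a$. On block $a$, the map $\gamma$ acts by $\omega^a$. For $a=n/2$ one takes the real form $\xi_2=\bar\xi_1$. For $a=1$ only the first component is present.

We write multipliers as $\ee^{2\pi\ii\nu}$. At $e=0$ the exponents $\nu$ are the roots of
\[
\Phi_a(\nu)=xy-b^2,\qquad x=(\nu+1)^2+\tfrac12\mu_{a+1},\quad y=(\nu-1)^2+\tfrac12\mu_{a-1}.
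\]
For $a=1$ the equation is $x=0$, so that block is hyperbolic for small $e$.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item $|\sqrt{\mu_{a+1}}-\sqrt{\mu_a}|\le1$ and $|\mu_{a+1}+\mu_{a-1}-2\mu_a|\le2$.
\item For fixed $a$, $\mu_a\to a^2$ as $n\to\infty$.
\item $\mu_a=g_n(a/n)/g_n(1/n)$ for functions $g_n$ converging in $C^1$ to
\[
g(u)=\frac2{\pi^3}\sum_{r\ge1}\frac{\sin^2\pi ru}{r^3}.
\]
Moreover $g'>0$ on $(0,\frac12)$, and $g_n(u)\asymp u^2\log(1/u)$ uniformly for $1/n\le u\le\frac12$.
\end{enumerate}
In particular $\mu_a\to\infty$ as $a\to\infty$, uniformly in $n\ge2a$.
\end{lemma}

\begin{proof}
For (1), use Minkowski's inequality and the identity
\[
\sin^2(a+1)u+\sin^2(a-1)u-2\sin^2au=2\sin^2u\cos2au.
\]
For (2), use $\sin^2au/\sin^2u=a^2+O(\sin^2u)$ and $s_1\asymp n\log n$.

For (3), let $g_n(u)$ be the sum of $\sin^2(\pi ru)/|n\sin(\pi r/n)|^3$ over $-n/2<r\le n/2$, $r\ne0$. We have $2|r|\le|n\sin(\pi r/n)|\le\pi|r|$. Dominated convergence gives the $C^1$ limit, and splitting the sum at $|r|=1/2u$ gives the order of magnitude. Finally, $g'(u)=2\pi^{-2}\sum r^{-2}\sin2\pi ru$ vanishes at $0$ and $\frac12$, and its second derivative $-4\cot\pi u$ is negative between them.
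\end{proof}

\subsection{Small eccentricity}

\begin{lemma}\label{lem:zero}
Let $n$ be large and $2\le a\le n/2$. Then $\Phi_a$ has exactly two real roots, one of each sign. Each such root $\nu$ continues to a real analytic exponent $\nu(e)=\nu+\nu^{(2)}e^2+O(e^3)$. The coefficient $\nu^{(2)}$ has the sign of $\nu$, and, with absolute constants,
\[
|\nu^{(2)}|\asymp\sqrt{\mu_a},\qquad |\nu|=\sqrt{\mu_a}+O(\mu_a^{-1/2}),\qquad |\nu^{(2)}|=\tfrac3{16}\sqrt{\mu_a}+O(\mu_a^{-1/2}).
\]
For small $e>0$ these two multipliers are distinct, and the other two are off the unit circle.
\end{lemma}

\begin{proof}
It suffices to consider sequences $n\to\infty$ along which either $a$ is fixed or $\mu=\mu_a\to\infty$.

\emph{The roots.} The polynomial
\[
\Phi_a(\nu)=\nu^4+(\alpha+\alpha'-4)\nu^2+2(\alpha'-\alpha)\nu+\alpha\alpha'-b^2
\]
is strictly convex for large $n$, by Lemma~\ref{lem:mu}. For fixed $a$, consider its limit as $n\to\infty$. If $a=2$, the real roots are $2$ and $-1$. If $a\ge3$, one root is $a$ and the other is below $-2$, since at $\nu=-2$
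\[
\frac{xy}{(a^2-1)^2}=\Bigl(\frac12+\frac1{(a+1)^2}\Bigr)\Bigl(\frac12+\frac9{(a-1)^2}\Bigr)\le\frac{99}{64}<\frac94.
\]
If $\mu\to\infty$, then $\mu^{-2}\Phi_a(t\sqrt\mu)\to(t^2+\frac12)^2-\frac94$, so there are real roots $\nu\sim\pm\sqrt\mu$. At these roots $x-y=O(\sqrt\mu)$. Since $xy=b^2$, we get $x+y=2b+O(1)$. Also $x+y=2\nu^2+\mu+O(1)$, so $\nu^2=\mu+O(1)$. In every case the two real roots are simple and more than $2$ apart.

\emph{The second-order term.} At a real root, the kernel of $L(\nu)+K$ is spanned by $\xi_0=(\sqrt y,\sqrt x)$. Expand $h^{-1}=1-e\cos f+e^2\cos^2f+\cdots$ in \eqref{eq:block}. At order $e$, the coefficient of the frequency $\nu\pm1$ is $\frac12(L(\nu\pm1)+K)^{-1}K\xi_0$. Solvability at order $e^2$ gives
\[
4\nu^{(2)}\Phi_a'(\nu)=C:=2\langle L(\nu)\xi_0,\xi_0\rangle+\sum_\pm\bigl\langle(L(\nu\pm1)+K)^{-1}L(\nu)\xi_0,\,L(\nu)\xi_0\bigr\rangle.
\]
Write $L(\nu)=\diag(l,l')$ and $L(\nu\pm1)-L(\nu)=\diag(p,p')$. The corresponding term of the sum is
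\[
\frac{l^2y}{p}+\frac{l'^2x}{p'}-\frac{xy\,(lp'-l'p)^2}{pp'\,\Phi_a(\nu\pm1)},\qquad\text{with}\quad (lp'-l'p)^2=16\nu^2(\nu\pm1)^2.
\]
Consequently
\begin{equation}\label{eq:C}
C=\frac{6l(l+1)}{4l+3}\,y+\frac{6l'(l'+1)}{4l'+3}\,x+16\nu^2xy\Bigl(\frac{t_-}{\Delta_-}-\frac{t_+}{\Delta_+}\Bigr),
\end{equation}
where $t_\pm=(\nu\pm1)^2/\bigl((2\nu\mp1)(2\nu\pm3)\bigr)$ and
\begin{align*}
\Delta_+&=\Phi_a(\nu+1)=(2\nu-1)x+(2\nu+3)y+(2\nu-1)(2\nu+3),\\
\Delta_-&=-\Phi_a(\nu-1)=(2\nu-3)x+(2\nu+1)y-(2\nu-3)(2\nu+1).
\end{align*}

Suppose $\nu\ge2$. Then $0<\Delta_-<\Delta_+$, $\Delta_+>(2\nu-1)x$, and
\[
0<t_+-t_-=\frac{4\nu(2\nu^2-5)}{(4\nu^2-1)(4\nu^2-9)}<\frac{2\nu}{4\nu^2-1}.
\]
So the last term of \eqref{eq:C} is at least $-32\nu^3y/\bigl((4\nu^2-1)(2\nu-1)\bigr)>-6y$. The first term is at least $12y$ and the second is non-negative. Hence $C>0$. The case $\nu\le-2$ follows by exchanging the two components. For the remaining limiting root, $a=2$ and $\nu=-1$, the formula gives $C=27/2$.

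As $\Phi_a'(\nu)$ has the sign of $\nu$, continuity proves the claims about $\nu^{(2)}$ for fixed $a$.

If $\mu\to\infty$, then $x,y\asymp\nu^2$ and $t_\pm/\Delta_\pm=(1+O(1/|\nu|))/(8\nu(x+y))$. The last term of \eqref{eq:C} is therefore $O(\nu^2)$. This gives
\[
C=\tfrac32\nu^2(x+y)+O(\nu^2),\qquad \Phi_a'(\nu)=2\nu(x+y)+O(|\nu|),
\]
and so $\nu^{(2)}=\frac3{16}\nu+O(1/|\nu|)$.

\emph{Justification of the expansion.} Apply Lyapunov--Schmidt reduction to $L(\nu+\eta-\ii\partial_f)+h^{-1}K$ on periodic functions. This operator is self-adjoint for real $\eta$ and $e$. If the two real roots do not differ by an integer, the kernel is one-dimensional and the implicit function theorem applies.

Otherwise they differ by an integer at least $3$. Each power of $e$ shifts frequencies by at most $1$, so the reduced Hermitian $2\times2$ matrix has off-diagonal entries $O(e^3)$. Put $\eta=e^2t$ and divide its determinant by $e^4$. At $e=0$ the zeros in $t$ are the two values of $\nu^{(2)}$. They have opposite signs, so they are simple and continue analytically.
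\end{proof}

\subsection{Imaginary eccentricity}

The monodromy of \eqref{eq:block} is holomorphic in $e$ on the complement of the real rays $|e|\ge1$. Put
\[
E=\diag\bigl(\alpha^2-\alpha-\tfrac13b^2,\ \alpha'^2-\alpha'-\tfrac13b^2\bigr).
\]

\begin{lemma}\label{lem:infty}
Fix $n$ and $2\le a\le n/2$. Let $e\to\ii\infty$ along the imaginary axis, and put $\epsilon=(1-e^2)^{-1/2}$. Then all multipliers tend to $1$. Write them as $\ee^{2\pi\ii\eta}$ with $\eta\to0$. Then $\eta^2/\epsilon^3$ is bounded, and each of its limit points is an eigenvalue of $-KE$.

Uniformly in $n$ and $a$, these eigenvalues are $O(\mu_a^3)$. For large $\mu_a$ they are
\[
\mu_a^3\bigl(1+O(1/\mu_a)\bigr)\qquad\text{and}\qquad-\tfrac12\mu_a^3\bigl(1+O(1/\mu_a)\bigr).
\]
\end{lemma}

\begin{proof}
Substituting $\xi=(\ee^{-\ii f}X_1,\ee^{\ii f}X_2)$ gives
\[
X''+X=h^{-1}K(f)X,\qquad K(f)=\begin{pmatrix}\alpha&-b\ee^{2\ii f}\\-b\ee^{-2\ii f}&\alpha'\end{pmatrix}.
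\]
Since $h^{-1}\to0$ in $L^1$, the monodromy tends to the identity.

We seek periodic null vectors of $-(\partial_f+\ii\eta)^2-1+Q$, where $Q=h^{-1}K(f)$. The Poisson kernel expansion reads
\[
h^{-1}=\epsilon\sum_{s\in\ZZ}\lambda^{|s|}\ee^{\ii sf},\qquad\lambda^2=-\frac{1-\epsilon}{1+\epsilon}.
\]
So on Fourier coefficients, $Q:\ell^1\to\ell^\infty$ has norm $O(\epsilon)$. Away from $s=\pm1$, division by $(s+\eta)^2-1$ is bounded from $\ell^\infty$ to $\ell^1$. Call this operator $P$ when $\eta=0$.

We can therefore reduce to the vectors $X_c\cos f+X_s\sin f$, with $X_c,X_s\in\CC^2$. In the reduced equation, $Q$ is replaced by $Q-QPQ+O(\epsilon^3+|\eta|\epsilon^2)$. We multiply by $\cos f$ or $\sin f$ and take mean values.

For a $\pi$-periodic trigonometric polynomial $\phi$, the mean of $\phi/h$ is $\epsilon\phi(\pi/2)+O(\epsilon^2)$. Thus the sine--sine block of $Q-QPQ$ is $\epsilon K(\pi/2)+O(\epsilon^2)$, and the mixed blocks are $O(\epsilon^2)$.

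For the cosine--cosine block, use $h^{-1}\cos f=(1-h^{-1})/e$. Up to $O(\epsilon^3)$, the term $Q$ contributes $-e^{-2}\diag(\alpha,\alpha')$. The operator $P$ equals $-1$ at $s=0$ and $\frac13$ at $s=\pm2$, so $-QPQ$ contributes $e^{-2}(\diag(\alpha^2,\alpha'^2)-\frac13b^2I)$. Since $e^{-2}=-\epsilon^2+O(\epsilon^4)$, the reduced system is
\begin{align*}
\bigl(-\epsilon^2E+O(\epsilon^3+|\eta|^2)\bigr)X_c+\bigl(-\ii\eta+O(\epsilon^2)\bigr)X_s&=0,\\
\bigl(\ii\eta+O(\epsilon^2)\bigr)X_c+\bigl(\epsilon K(\pi/2)+O(\epsilon^2+|\eta|^2)\bigr)X_s&=0.
\end{align*}

If $|\eta|^2/\epsilon^3\to\infty$ along a sequence, then $(\epsilon^2+|\eta|^2)(\epsilon+|\eta|^2)=o(|\eta|^2)$, and the system has only the zero solution. Hence $t=\eta/\epsilon^{3/2}$ is bounded. Rescaling $X_s$ by $\epsilon^{1/2}$ and passing to a limit gives $\det(t^2+K(\pi/2)E)=0$. The matrix $K(\pi/2)E$ is conjugate to $KE$ by $\diag(1,-1)$.

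Finally, the trace and determinant of $KE$ are polynomials in
\[
\alpha+\alpha'=\mu_a+O(1),\qquad(\alpha-\alpha')^2=O(\mu_a),\qquad b=\tfrac32\mu_a+O(1).
\]
At leading order $E=-\frac12\mu_a^2I$, and $K$ has eigenvalues $2\mu_a$ and $-\mu_a$. This gives the last assertions.
\end{proof}

\subsection{Absence of identical resonances}

For small $e>0$, the centre space of $\Lambda_J$ is a sum of real planes, which we call \emph{modes}. There are two for each label $a$ with $2\le a<n/2$ and $c\mid a$. There is one for $a=n/2$, if that label occurs. Each mode has an exponent given by Lemma~\ref{lem:zero}.

We single out a label $j=cj'$ with $(j',m)=1$. If $m=2$, take $j'=1$. If $m\ge3$, we can require
\[
\delta\le j/n\le\tfrac12-\delta
\]
with an absolute $\delta>0$. Indeed, the number of integers prime to $m$ in $[m/5,2m/5]$ differs from $\varphi(m)/5$ by at most the number of divisors of $m$. It is therefore positive for large $m$. For the finitely many other $m$, take $j'=1$.

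Let $\nu(e)$ be the positive exponent with label $j$.

\begin{proposition}\label{prop:nonres}
There is an $n_0$ such that the following hold for all $n\ge n_0$ and all divisors $c<n$.
\begin{enumerate}
\item If $\tilde\nu$ is the exponent of another mode and $r\in\mathbb Q$, then $\tilde\nu(e)-r\nu(e)$ is not constant.
\item If $\nu_1,\nu_2$ are exponents of any modes whose labels satisfy $j\equiv\pm a_1\pm a_2\bmod n$, then none of the functions $\nu(e)\pm\nu_1(e)\pm\nu_2(e)$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mu}, $\mu_j\asymp n^2/\log n$, and $\mu_a=O(\mu_j)$ for every $a$.

(1) If $m=2$ there is no other mode, so let $m\ge3$. Suppose the function is constant, with $r=p/q$, and let $a$ be the label of $\tilde\nu$. Then $r=\tilde\nu^{(2)}/\nu^{(2)}\ne0$.

The two multipliers satisfy $\tilde\lambda^q=C\lambda^p$ for a constant $C$. They are roots of polynomials with holomorphic coefficients, so we can continue them up the imaginary axis, with small detours around branch points. The relation persists, and Lemma~\ref{lem:infty} gives $C=1$. Hence $q\tilde\eta=p\eta$ for the small exponents of that lemma. It follows that
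\begin{equation}\label{eq:ratio}
r^2=\bigl(\tilde\nu^{(2)}/\nu^{(2)}\bigr)^2=\chi_a/\chi_j,
\end{equation}
where $\chi_a,\chi_j$ are eigenvalues of the matrices $-KE$ of the two blocks.

The middle expression is comparable to $\mu_a/\mu_j$, while the last is $O((\mu_a/\mu_j)^3)$. Therefore $\mu_a\asymp\mu_j$. Since $r^2>0$, the eigenvalues $\chi_a$ and $\chi_j$ have the same sign. Lemmas~\ref{lem:zero} and~\ref{lem:infty} now turn \eqref{eq:ratio} into
\[
\mu_a/\mu_j=(\mu_a/\mu_j)^3\bigl(1+O(1/\mu_j)\bigr).
\]
Thus $g_n(a/n)-g_n(j/n)=O(n^{-2}\log n)$. Since $g$ is strictly increasing, $(a-j)/n\to0$. Also $g_n'$ is bounded below by a positive constant near $[\delta,\frac12-\delta]$. So $|a-j|=O(n^{-1}\log n)$, and $a=j$ for large $n$.

Now $\tilde\nu$ must be the negative exponent of block $j$. The two eigenvalues of $-KE$ have opposite signs, so \eqref{eq:ratio} gives $r^2=1$, and hence $r=-1$. The equality $C=1$ says that $\nu(0)+\tilde\nu(0)$ is an integer. This sum is $O(\mu_j^{-1/2})$, so it is zero. But
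\[
\Phi_j(\nu)-\Phi_j(-\nu)=2(\mu_{j-1}-\mu_{j+1})\nu\ne0
\]
for $\nu\ne0$, because $g_n'>0$ near $j/n$. This is a contradiction.

(2) It suffices to show that $|\nu^{(2)}|$, $|\nu_1^{(2)}|$ and $|\nu_2^{(2)}|$ satisfy the strict triangle inequalities. Take a sequence $n\to\infty$ with $a_1\le a_2$, along which $j/n$, $a_1/n$ and $a_2/n$ converge to $u$, $u_1$ and $u_2$.

Suppose $u_1>0$. Each of $|\sin\pi ru|$, $|\sin\pi ru_1|$, $|\sin\pi ru_2|$ is at most the sum of the other two, and strictly less for $r=1$. By Minkowski's inequality, $\sqrt{g(u)}$, $\sqrt{g(u_1)}$ and $\sqrt{g(u_2)}$ satisfy the strict triangle inequalities. Lemma~\ref{lem:zero} gives the claim.

Suppose $u_1=0$. We have $|a_2-j|\le a_1$, so Lemma~\ref{lem:mu}(3) gives
\[
|\sqrt{\mu_{a_2}}-\sqrt{\mu_j}|=O\biggl(\frac{a_1/n}{\sqrt{g_n(1/n)}}\biggr)=O\biggl(\sqrt{\frac{\mu_{a_1}}{\log(n/a_1)}}\biggr)=o(\sqrt{\mu_{a_1}}).
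\]
By Lemma~\ref{lem:zero}, the difference of $|\nu_2^{(2)}|$ and $|\nu^{(2)}|$ is $o(|\nu_1^{(2)}|)$. Also $|\nu_1^{(2)}|=o(|\nu^{(2)}|)$. The claim follows again.
\end{proof}

\section{Proof of the realization theorem}\label{sec:real}

The obstruction for $n\mid k$ was noted in \cite[Section 5]{MS}. In that case the bodies form a regular polygon at all times, so each moves on a Kepler ellipse. This ellipse is invariant under $R_{2\pi/n}$. It is therefore a circle, and the symmetry group is infinite.

For the converse, fix $n\ge n_0$ and $k$ with $n\nmid k$. Put $c=(n,k)$, $m=n/c\ge2$ and $k'=k/c$. Changing $\ell$ by a multiple of $k$, we may assume $(\ell,n)=1$. Since $(m,k')=1$, there are integers $p,s$ with
\begin{equation}\label{eq:bezout}
mp+k's=\ell.
\end{equation}
Necessarily $(s,m)=1$.

\subsection{Normal form and precession}

Use a complex coordinate $w$ on the distinguished mode, and coordinates $y_1,\dots,y_M$ on the others, whose labels we call $a_i$. We allow $M=0$. On these coordinates $\Lambda_J$ acts by $\ee^{\ii\beta(J)}$ and $\ee^{\ii\beta_i(J)}$, where the angles are $2\pi$ times the exponents. The map $\gamma$ acts by $\omega^j$ and $\omega^{a_i}$. The reversor preserves each mode, and we arrange that it acts by conjugation.

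By Lemma~\ref{lem:zero}, Proposition~\ref{prop:nonres}(1) and analyticity, all but countably many $J_0$ of small eccentricity have these properties:
\begin{itemize}
\item $\beta'(J_0)\ne0$, and each $r_i=\beta_i'(J_0)/\beta'(J_0)$ is irrational;
\item any integer combination of $\beta$ and the $\beta_i$ that lies in $2\pi\ZZ$ at $J_0$ is constant in $J$.
\end{itemize}
Fix such a $J_0$. In particular $\beta(J_0)/2\pi$ is irrational.

For $J$ near $J_0$, restrict $F_J$ to a sufficiently smooth centre manifold. Then remove all monomials of degree at most $4$ that are non-resonant at $J_0$. Both reductions can be made so that $\gamma$ and $\Rev$ keep their linear actions. This is standard in reversible dynamics (see the survey \cite{LR}), and we recall why.

The involution $\Rev F_J$ is linearized by $\frac12(\mathrm{id}+\Lambda_J^{-1}F_J)$. Cutting off this change of variables equivariantly extends $F_J$ to a reversible, equivariant, nearly linear map. Its global centre manifold is unique, hence invariant under $\gamma$ and $\Rev$. Next, an equivariant normalization may replace $\Rev$ by a nonlinear involution $\tilde\Rev$. By uniqueness of the Jordan decomposition of jets, $\Rev\tilde\Rev$ commutes with $\Lambda_J$ through degree $4$. So the change $\frac12(\mathrm{id}+\Rev\tilde\Rev)$ restores $\Rev$ and keeps the map in normal form.

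The surviving monomials are $\gamma$-equivariant, and they are resonant for all $J$. Proposition~\ref{prop:nonres}(1) excludes monomials in $w,\bar w$ alone from the $y$-equations. Part (2) excludes quadratic monomials that are linear in $(w,\bar w)$ and in $(y,\bar y)$. Hence $F_J$ takes the form
\begin{equation}\label{eq:nf}
\begin{aligned}
w&\mapsto\ee^{\ii\beta}\bigl(w+\ii\tau_J|w|^2w\bigr)+O(|w|^5+|w|^2|y|+|y|^2),\\
y&\mapsto\diag(\ee^{\ii\beta_i})\bigl(y+B_J(w)y\bigr)+O(|w|^5+|w|^3|y|+|y|^2).
\end{aligned}
\end{equation}
Here $B_J(w)$ is a real-linear map, quadratic in $w,\bar w$. The coefficient $\tau_J$ is real because $\Rev F_J$ is an involution. It is allowed to vanish.

\begin{lemma}\label{lem:drift}
In these coordinates
\[
\Theta_J=\varkappa_J|w|^2+\operatorname{Re}(\tilde\varkappa_Jw^2)+O(|w|^3+|w||y|+|y|^2),\qquad\text{with }\varkappa_{J_0}\ne0.
\]
\end{lemma}

\begin{proof}
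The map \eqref{eq:return} is symplectic, so $d_Z\Theta_J=-\Omega(\partial_JF_J,\,d_ZF_J\,\cdot)$. Together with $\Theta_J(0)=0$, this gives
\[
\Theta_J(Z)=-\tfrac12\Omega(\Lambda_J'Z,\Lambda_JZ)+O(|Z|^3).
\]
Let $v$ be the complex eigenvector of the distinguished mode. Differentiating $\Lambda_Jv=\ee^{\ii\beta}v$, and using that $\Lambda_J$ preserves $\Omega$, we find
\[
\Omega(\Lambda_J'v,\Lambda_J\bar v)=\ii\beta'\,\Omega(v,\bar v).
\]
The joint eigenvalue $(\omega^j,\ee^{\ii\beta})$ of $(\gamma,\Lambda_J)$ is simple, so $\Omega(v,\bar v)\ne0$. The coefficient of $|w|^2$ is therefore a non-zero multiple of $\beta'$.
\end{proof}

\subsection{A boundary value problem}

Choose an odd integer $q_0\equiv j's\bmod m$. This is possible because $(j's,m)=1$. Put $\phi=\pi(p/k+s/n)$.

\begin{proposition}\label{prop:bvp}
For infinitely many primes $N$ there is an orbit segment $(\vartheta_t,w_t,y_t)$, $0\le t\le N$, with $\vartheta_0=0$, with $w_0$ and $y_0$ real, and with
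\begin{equation}\label{eq:bc}
\vartheta_N\equiv\phi\bmod\pi,\qquad\arg w_N\equiv\pi q_0/m\bmod2\pi,\qquad y_{N,i}\in\ee^{\pi\ii a_is/n}\RR.
\end{equation}
Along it $J=J_0+O(1/N)$, $|w_t|\asymp N^{-1/2}$ and $y_t=O(N^{-5/4})$.
\end{proposition}

\begin{proof}
Pass to a sequence of primes along which $N\beta(J_0)$ and $N\beta_i(J_0)$ converge modulo $2\pi$, say to $\psi$ and $\psi_i$. Take
\[
J=J_0+\sigma/N,\qquad w_0=N^{-1/2}W,\qquad y_0=N^{-5/4}Y,
\]
with unknowns $\sigma\in\RR$, $W>0$ and $Y\in\RR^M$. Below, $\tau$, $B$, $\varkappa$ and all derivatives are evaluated at $J_0$.

The polynomial part of \eqref{eq:nf} commutes with $\Lambda_J$. After rescaling and applying $\Lambda_J^{-t}$, the iteration becomes Euler's scheme with step $1/N$ for
\[
\dot{\mathsf w}=\ii\tau|\mathsf w|^2\mathsf w,\qquad\dot{\mathsf y}=B(\mathsf w)\mathsf y,
\]
with an error $O(N^{-5/4})$ at each step. Let $U_W$ be the time-one map of the second equation along $\mathsf w(u)=\ee^{\ii\tau W^2u}W$. The discrete Gronwall inequality gives, locally uniformly in $(W,\sigma,Y)$,
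\begin{equation}\label{eq:limit}
\begin{aligned}
N^{1/2}w_N&\to\ee^{\ii(\psi+\sigma\beta'+\tau W^2)}W,\\
N^{5/4}y_N&\to\diag\bigl(\ee^{\ii(\psi_i+\sigma\beta_i')}\bigr)U_WY,\\
\vartheta_N&\to\varkappa W^2.
\end{aligned}
\end{equation}
The last limit uses Lemma~\ref{lem:drift}. The sum of the terms in $w_t^2$ tends to $0$ by summation by parts, since $\ee^{2\ii\beta(J_0)}\ne1$.

We first solve the limit of \eqref{eq:bc}. Choose $W>0$ with $\varkappa W^2\equiv\phi\bmod\pi$. The second condition then holds for $\sigma=\sigma_0+2\pi l/\beta'$, for some $\sigma_0$ and every $l\in\ZZ$. The third becomes
\begin{equation}\label{eq:lin}
\operatorname{Im}(\Sigma^lUY)=0,\qquad\Sigma=\diag(\ee^{2\pi\ii r_i}),
\end{equation}
where $U$ is $U_W$ followed by a fixed diagonal unitary map. We claim that, for all but finitely many $l$, the only real solution is $Y=0$.

The monomials of \eqref{eq:nf} are resonant for all $J$, so they commute with the linear flow with frequencies $\beta',\beta_i'$. At time $2\pi/\beta'$ this flow fixes $w$ and acts on $y$ by $\Sigma$. Hence $U$ commutes with $\Sigma$.

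Group the indices according to $\pm r_i\bmod1$. Within a group, conjugate some of the coordinates so that $\Sigma$ becomes a scalar $\ee^{2\pi\ii r}$. This does not change the subspace $\RR^M$. Since $r$ is irrational, the scalar is not real. So $U$ preserves the coordinate subspace of each group and is complex linear on it.

On this subspace, a non-zero real solution of \eqref{eq:lin} requires $\det(\ee^{4\pi\ii rl}U-\bar U)=0$. As $U$ is invertible and $r$ is irrational, this happens for only finitely many $l$. The claim follows.

Fix any other $l$. By \eqref{eq:limit}, the limiting equations have a block triangular, invertible Jacobian at the solution $(W,\sigma,0)$. Their Brouwer degree on a small ball is therefore $\pm1$. By uniform convergence, \eqref{eq:bc} has a solution in that ball for all large $N$ in the sequence.
\end{proof}

\subsection{The symmetry group of the solution}

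Let $x(t)$ be the solution in phase space given by Proposition~\ref{prop:bvp}, and let $T/2$ be the time of its $N$th return. It stays close to a regular polygon on $[0,T/2]$, so it has no collisions there.

The point $x(0)$ is fixed by $\Rev$. By \eqref{eq:bc}, the point $x(T/2)$ is fixed by $R_{2\phi}\gamma^s\Rev$. So the solution exists for all time, and
\[
x(-t)=\Rev x(t),\qquad x(t+T)=R_{2\phi}\gamma^sx(t).
\]
The second relation says that $z_r(t+T)=\ee^{2\pi\ii p/k}z_{r+s}(t)$. Combining it with $z_{r+m}=\ee^{2\pi\ii/c}z_r$ and \eqref{eq:bezout}, we obtain
\[
z_r(t+k'T)=z_{r+\ell}(t),\qquad z_r(t+mT)=\ee^{2\pi\ii\ell/k}z_r(t),\qquad z_0(-t)=\overline{z_0(t)}.
\]
Since $(\ell,n)=1$, relabelling the bodies gives a choreographic solution of period $nk'T=kmT$. It has all the symmetries in $D(n,k/\ell)$.

It remains to exclude further symmetries and shorter periods. The sequence $w_t$ extends to all $t\in\ZZ$, with $w_{-t}=\bar w_t$ and $w_{t+2N}=\omega^{js}w_t$. At each step its argument advances by $\beta(J_0)+o(1)$. By \eqref{eq:bc}, the mean advance is
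\[
2\pi\,\frac{q}{2mN}\qquad\text{for some integer }q\equiv q_0\bmod2m.
\]
Thus $(q,2m)=1$. Also $N\nmid q$ for large $N$, because $q/2mN$ tends to the irrational number $\beta(J_0)/2\pi$. Since $N$ is prime, $(q,2mN)=1$. Every period of the orbit of $F_J$ is therefore a multiple of $2mN$.

Now suppose $z_0(t+\theta)=Az_0(t)$ for some $A\in\OO(2)$. All bodies are time shifts of $z_0$, so $x(t+\theta)=Ax(t)$. As $J\ne0$, the map $A$ is a rotation. Then $\theta$ is a return time to the section, and the number of returns is a period of the orbit of $F_J$. Hence $\theta\in mT\ZZ$.

So the minimal period is $kmT$, and the non-reversing symmetries of the curve are exactly those found above. The reversing ones form a single coset of these. After scaling the period to $1$, Proposition~\ref{prop:basic}(1) shows that the symmetry group is exactly $D(n,k/\ell)$.

Finally, before scaling, all these solutions have the same energy, and their minimal periods tend to infinity with $N$. Infinitely many of them are therefore pairwise non-similar. This proves Theorem~\ref{thm:newton}. \qed

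\end{document}
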